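\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\bar p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title[A dispersive limit of the BGN scheme]{A dispersive continuum limit of the Barrett--Garcke--N\"urnberg scheme}
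\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65M12, 65M60, 53E10}

\begin{abstract}
The scheme of Barrett, Garcke and N\"urnberg for curve shortening flow is stable for all time steps $\tau$ and mesh sizes $h$. We ask whether it also converges without a relation between them, and show that in general it does not. For weak anisotropies and convex curves on which an explicit integral does not vanish, the error for $h^6\le\tau\le h^5$ is comparable to $h^6/\tau$. For $\tau=h^6$ the limits solve a different equation, with a dispersive term of third order. We also treat the isotropic semidiscrete scheme, for curves that need not be convex. Its equilateral solutions depend on a free function of time, the speed at which the mesh slides along the curve. They converge with order $h^2$ if this speed is bounded, while speeds of order $h^{-2}$ add a modified Korteweg--de Vries term to the flow. The proofs identify polygons with splines and start from polygons with exactly equal chords.
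\end{abstract}
\keywords{Curve shortening flow, Discrete curves, BGN scheme, Tangential motion}
\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the approximation of \emph{curve shortening flow}, i.e., the gradient flow of the possibly anisotropic length of a closed planar curve, by moving polygons. The flow prescribes only the normal velocity, so every numerical method has to decide how the vertices travel along the curve.

Several answers are in use. Dziuk's scheme \cite{Dz94,Dz99} moves the vertices essentially in normal direction, whereas \cite{DD95,EF17} add an explicit tangential velocity. In the scheme of Barrett, Garcke and N\"urnberg (BGN) \cite{BGN07a,BGN07b}, extended to anisotropic energies in \cite{BGN08} and surveyed in \cite{BGN20}, the tangential motion results from the discretization itself. Each step requires one linear solve, and the energy decreases whatever the step size. In the isotropic semidiscrete version, where time is continuous, the vertices are equidistributed; see also \cite{BGN11}.

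Error estimates for this scheme were long out of reach. Bai and Li \cite{BL25} and Bai \emph{et al.}~\cite{BGV} treated stabilized variants with elements of higher degree. For the original isotropic scheme with time step $\tau$ and mesh size $h$, convergence was recently proved by Rao \cite{Rao} for $h\le c\tau^2$ and by Y.~Li \cite{Li1} for $\tau=h^2$; see \cite{Li2} for high order elements on surfaces. These results leave open the regime $\tau\ll h^2$, in which the mesh relaxes faster than the curve moves. Does unconditional stability entail convergence however $\tau$ and $h$ tend to zero? Does the semidiscrete scheme have solutions, and do they converge? We know of no published answer to either question.

We show that the answer to the first question is negative. Already for an ellipse and an arbitrarily weak anisotropy from the class in \cite{BGN08}, the error for $h^6\le\tau\le h^5$ is comparable to $h^6/\tau$. It \emph{grows} as the time step is reduced, and for $\tau=h^6$ the limits solve another equation, which we determine. As to the second question, the isotropic semidiscrete scheme has infinitely many solutions with the same initial polygon. We parametrize the equilateral ones and, up to the critical sliding speed, characterize those that converge to the correct flow.

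We use two devices from the $\Gamma$-convergence analysis of discrete rods by Dondl, Hounkpe and Jesenko \cite{DHJ}: a polygon is identified with a conforming spline, and a smooth curve is discretized with chords of exactly equal length. Here, with length measured in a suitable gauge, polygons with equal chords are the meshes on which the tangential forces of the scheme nearly balance. A curve determines such a mesh only up to sliding, and the spline shows that a slide by a distance $a$ changes the shape by a term of size $ah^2$. The link between sliding equilateral polygons and the modified Korteweg--de Vries flow of curves \cite{GP91} is known from integrable geometry \cite{DS95,HK04}. Comparing a scheme with a modified equation is a classical idea \cite{WH74}, and a backward error analysis is also the basis of \cite{Li1}.

In Section~\ref{sec:model} we describe the flow, the scheme and the splines, and compute the tangential force. Our main results, Theorems~\ref{thm:full} and~\ref{thm:semi}, close that section. Section~\ref{sec:apriori} contains the a priori bounds and Section~\ref{sec:polygon} the construction of the initial polygons. We pass to the limit in Section~\ref{sec:limit}.

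\section{Modeling curvature flow by polygons}\label{sec:model}

\subsection{Anisotropic curve shortening flow}
We identify $\R^2$ with $\mathbb C$ and denote the Euclidean product by a dot. Curves are closed, embedded, oriented counterclockwise and parametrized over $\T=\R/\mathbb Z$. We write $s$ for arc length, $e^{i\theta}$ for the tangent, $\nu=ie^{i\theta}$ for the normal and $\kappa=\partial_s\theta$ for the curvature. Strictly convex means $\kappa>0$.

Let $\gamma$ be positive, smooth and positively $1$-homogeneous on $\R^2\setminus\{0\}$. Set $\xi=\nabla\gamma$ and $g(\theta)=\gamma(e^{i\theta})$, and assume that $\sigma:=g+g''>0$. Then
\begin{equation}\label{eq:xi}
\tfrac{d}{d\theta}\,\xi(e^{i\theta})=\sigma(\theta)\,ie^{i\theta}.
\end{equation}
The gradient flow of the energy $\int\gamma(e^{i\theta})\,ds$ has the normal velocity
\begin{equation}\label{eq:flow}
V=\kappa_\gamma:=\sigma(\theta)\,\kappa .
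\end{equation}
The isotropic case is $\gamma(p)=|p|$, $\sigma\equiv1$. We shall need the function
\[
G(p):=\log|p|-\tfrac13\log\sigma(\arg p),\qquad\text{for which}\quad\nabla G(p)\cdot p=1,
\]
and call $e^{G(p)}$ the \emph{gauge length} of $p$. A parametrization $Y$ of a curve $\Gamma$ is \emph{adapted} if $G(Y')$ is constant. It is unique up to a shift, and $e^{G(Y')}=\Lambda(\Gamma):=\int_\Gamma\sigma^{-1/3}\,ds$.

\subsection{Discrete curves}
Let $N\in\mathbb N$ and $h=1/N$. A grid function is an $N$-periodic sequence $u$, where $u_j$ is attached to the point $jh\in\T$. With $(Su)_j=u_{j+1}$, let
\[
D=\frac{S-1}{h},\quad M=\frac{S+1}{2},\quad D^-=S^{-1}D,\quad M^-=S^{-1}M,\quad D^0=MD^- .
\]
We write $\avg u=h\sum_{j=1}^Nu_j$ and $(u,\tilde u)_n=\sum_{l=0}^n\avg{D^lu\cdot D^l\tilde u}$, with norm $\|u\|_n$. The adjoint of $D^-$ is $-D$, and $D^0$ is skew-adjoint.

A polygon is a grid function $X$ with values in $\R^2$. Its scaled edges and chords are
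\[
p=D^-X,\qquad \pb=Mp=D^0X .
\]
We denote the angle from $p_j$ to $p_{j+1}$ by $hk_j$, and set $\bar\theta_j=\arg p_j+hk_j/2$.

\subsection{The scheme}
Let $A(p)$ be a symmetric positive definite matrix that is smooth and homogeneous of degree $-1$ in $p$, with $A(p)p=\xi(p)$. The choice in \cite{BGN08} is
\begin{equation}\label{eq:class}
\gamma(p)=\sum_l(p\cdot B_lp)^{1/2},\qquad A(p)=\sum_l(p\cdot B_lp)^{-1/2}B_l
\end{equation}
with symmetric positive definite $B_l$; see \cite{BJL} for other choices. The isotropic scheme has $A(p)=|p|^{-1}I$. We measure the strength of the anisotropy by
\[
\eta:=\|A-I\|_{C^{20}(\mathbb S^1)} .
\]
Given $X^m$, the BGN scheme determines piecewise linear functions $X^{m+1}$ and $\varkappa$ by
\[
\Big\langle\frac{X^{m+1}-X^m}{\tau},\varphi\,\nu^m\Big\rangle^h=\langle\varkappa,\varphi\rangle^h,\qquad
\langle\varkappa\,\nu^m,\psi\rangle^h+\big\langle A(X^m_s)X^{m+1}_s,\psi_s\big\rangle=0
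\]
for all piecewise linear $\varphi$ and $\psi$. The brackets are $L^2$ products on the polygon $X^m$, and the superscript $h$ indicates mass lumping. In nodal form,
\begin{equation}\label{eq:scheme}
\frac{X^{m+1}-X^m}{\tau}\cdot i\pb^{\,m}=\varkappa\,M|p^m|,\qquad
\varkappa\,i\pb^{\,m}=D\big(A(p^m)p^{m+1}\big).
\end{equation}
For \eqref{eq:class} the energy decreases for every $\tau>0$ \cite{BGN08}. The semidiscrete scheme is
\begin{equation}\label{eq:semi}
\dot X\cdot i\pb=\varkappa\,M|p|,\qquad\varkappa\,i\pb=D\xi(p).
\end{equation}
In the isotropic case its second equation forces $(|p_{j+1}|-|p_j|)(1-\cos hk_j)=0$. So a solution is equilateral unless two of its angles $hk_j$ vanish. If $|p|\equiv L$, we call $w_*=L^{-2}\avg{\dot X\cdot\pb}$ the \emph{sliding speed}. It counts revolutions of the mesh per unit time.

\subsection{Assigning a spline to a polygon}
Let $\chi$ be the eightfold convolution of the indicator function of $[-\frac12,\frac12]$. To a grid function $u$ we assign the spline
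\[
y^u(x)=\sum_{j\in\mathbb Z}u_j\,\chi(x/h-j).
\]
With a threefold convolution, $y^X$ would be the curve through the edge midpoints that \cite{DHJ} assigns to an equilateral polygon. We need more smoothness. By the standard properties of B-splines \cite{dB},
\begin{equation}\label{eq:spline}
y^{Su}=y^u(\cdot+h),\qquad\|\partial_x^ny^u\|_\infty\le\|D^nu\|_\infty\quad(n\le6),\qquad y^u(jh)=u_j+h^2(\mathcal TD^2u)_j,
\end{equation}
where $\mathcal T$ is a fixed finite linear combination of shifts. If $DX,\dots,D^5X$ are bounded, then $y=y^X$ therefore has Hausdorff distance $O(h^2)$ from the polygon, and
\begin{equation}\label{eq:slide}
y'(jh)=\pb_j+O(h^2),\qquad y''(jh)=(Dp)_j+O(h^2),\qquad y^{\pb}=y'+\tfrac{h^2}{6}\,y'''+O(h^4).
\end{equation}
The last formula holds because $y^{\pb}$ is the central difference quotient of $y$. It says that moving all vertices along their chords reparametrizes the spline, up to the term $\frac{h^2}6y'''$.

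\subsection{Tangential force determined by a triple}
The tangential motion is driven by $\pb\cdot D\xi(p)$, which depends on three consecutive vertices. Let $f:=\sigma^{-2/3}$.

\begin{lemma}\label{lem:force}
If $p_j\neq0$ and $|hk_j|\le1$ for all $j$, then
\[
\pb\cdot D\xi(p)=h^2\mu z,\qquad z=DG(p)+h^2k^3\omega(\bar\theta,hk).
\]
Here $\mu_j/k_j^2$ is a smooth positive function of $(p_j,p_{j+1})$, which equals $\frac14\sigma|p_j|$ when $p_{j+1}=p_j$. The function $\omega$ is smooth, vanishes identically if $\sigma\equiv1$, and satisfies
\[
\omega(\cdot,0)=-\frac{f'''+4f'}{120f}.
\]
\end{lemma}

\begin{proof}
Let
\[
I_\pm(\theta,\phi)=\int_{-1/2}^{1/2}\sigma(\theta+r\phi)\,\frac{\sin\big((\frac12\pm r)\phi\big)}{\phi}\,dr ,
\]
so that $I_\pm(\theta,0)=\frac12\sigma(\theta)$. Integrating \eqref{eq:xi} gives
\[
\pb_j\cdot(D\xi(p))_j=\tfrac12hk_j^2\big(|p_{j+1}|I_--|p_j|I_+\big),
\]
with $I_\pm$ evaluated at $(\bar\theta_j,hk_j)$. Let $hz_j$ be the logarithm of the quotient of $|p_{j+1}|I_-$ and $|p_j|I_+$, and let $2\mu_j/k_j^2$ be their logarithmic mean. The claimed identity then holds with
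\[
\phi^3\omega(\theta,\phi)=\frac13\log\frac{\sigma(\theta+\phi/2)}{\sigma(\theta-\phi/2)}-\log\frac{I_+}{I_-}.
\]
The first term on the right is $\frac\phi3(\log\sigma)'+\frac{\phi^3}{72}(\log\sigma)'''+O(\phi^5)$. The logarithm in the second term is twice the inverse hyperbolic tangent of
\[
\frac{I_+-I_-}{I_++I_-}=\cot\frac\phi2\;\frac{\int\sigma(\theta+r\phi)\sin r\phi\,dr}{\int\sigma(\theta+r\phi)\cos r\phi\,dr}
=\frac\phi6\,\frac{\sigma'}{\sigma}+\frac{\phi^3}6\Big(\frac{\sigma'''}{40\sigma}-\frac{\sigma'}{15\sigma}-\frac{\sigma'\sigma''}{24\sigma^2}\Big)+O(\phi^5).
\]
The terms of first order cancel. Hence $\omega$ is smooth, and
\[
180\,\omega(\cdot,0)=\frac{\sigma'''}{\sigma}+4\frac{\sigma'}{\sigma}-5\frac{\sigma'\sigma''}{\sigma^2}+\frac{40}9\frac{\sigma'^3}{\sigma^3}=-\frac32\,\frac{f'''+4f'}{f}.\qedhere
\]
\end{proof}

\subsection{The modified flow and our main results}
For a strictly convex curve $\Gamma$ with adapted parametrization $Y$ we define
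\[
\cI(\Gamma)=\int_0^{2\pi}f\,(f'''+4f')\,\kappa_\gamma^2\,d\theta,\qquad
\cQ(\Gamma)=-\int_0^1\frac{Y'\cdot(A(Y')Y'')'}{\sigma|Y'|^3\kappa^2}\,dx,\qquad
\cJ=-\frac{\Lambda^5\,\cI}{2880\,\cQ}.
\]
In the isotropic case $\cI=0$ and $\cQ=1$. So $\cJ$ is well defined, and of size $O(\eta)$, for small $\eta$.

Let $\Gamma_0$ be a smooth curve and let $T$ be smaller than the existence time of its isotropic flow. By continuous dependence for quasilinear parabolic equations, the solution $\Gamma(t)$ of \eqref{eq:flow} exists on $[0,T]$ for small $\eta$, and tends to the isotropic solution in $C^8$ as $\eta\to0$. If $\Gamma_0$ is strictly convex, then so is the isotropic solution \cite{GH86}, and hence $\Gamma(t)$.

As initial polygon $X^0$ we take the $N$-gon inscribed in $\Gamma_0$ with edges of equal gauge length from Lemma~\ref{lem:polygon}. We denote by $\err$ the largest Hausdorff distance between the computed polygon and $\Gamma(t)$, taken over $t=m\tau\le T$, or over $t\le T$ for \eqref{eq:semi}. We say that polygons \emph{converge} to a family of curves if their splines, as normal graphs over $\Gamma(t)$, converge to it in $C^4$, uniformly in time.

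\begin{theorem}[Fully discrete scheme]\label{thm:full}
Let $\Gamma_0$ be strictly convex. There are $\delta,C>0$, depending only on $\Gamma_0$ and $T$, such that the following holds whenever
\begin{equation}\label{eq:range}
\eta\le\delta,\qquad h\le\delta^2,\qquad 0<\tau\le h^5,\qquad\eta\,h^6/\tau\le\delta .
\end{equation}
\begin{enumerate}
\item[(i)] The scheme \eqref{eq:scheme} has a unique solution up to time $T$, and $\err\le C(h^2+\eta\,h^6/\tau)$.
\item[(ii)] If $\cI(\Gamma_0)\ne0$, there are $c,h_0>0$, depending also on $A$, such that
\[
\err\ge c\,h^6/\tau\qquad\text{for }h\le h_0 .
\]
\item[(iii)] If $A$ is fixed, $h\to0$ and $h^6/\tau\to\beta<\infty$, then a subsequence of the polygons converges to a solution of
\begin{equation}\label{eq:modified}
V=\kappa_\gamma+\beta\,\cJ\,\partial_s\kappa_\gamma
\end{equation}
with initial curve $\Gamma_0$. Here $\cJ$ is evaluated on the evolving curve.
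\end{enumerate}
\end{theorem}

\begin{theorem}[Semidiscrete scheme]\label{thm:semi}
Let $\gamma(p)=|p|$, and let $\Gamma_0$ be convex or not. There are $\delta,C>0$, depending only on $\Gamma_0$ and $T$, such that the following holds for $h\le\delta^2$.
\begin{enumerate}
\item[(i)] For every continuous $w_*\colon[0,T]\to\R$ with $|w_*|\le\delta h^{-2}$, the scheme \eqref{eq:semi} has exactly one equilateral solution on $[0,T]$ with initial polygon $X^0$ and sliding speed $w_*$. It satisfies
\[
\err\le Ch^2\Big(1+\int_0^T|w_*|\,dt\Big).
\]
\item[(ii)] Consider a sequence of such solutions with $h\to0$ and $h^2w_*\overset{*}{\rightharpoonup}b$ in $L^\infty(0,T)$. Then a subsequence converges to a solution of
\begin{equation}\label{eq:mkdv}
V=\kappa+\tfrac16\,b(t)\,L^3\,\partial_s\kappa
\end{equation}
with initial curve $\Gamma_0$, where $L$ is the length of the evolving curve. If no $\Gamma(t)$ is a circle, then $\err\to0$ if and only if $b=0$.
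\end{enumerate}
\end{theorem}

The range \eqref{eq:range} contains $h^6\le\tau\le h^5$. If $\cI(\Gamma_0)\ne0$, the scheme thus converges in this range if and only if $h^6/\tau\to0$. The condition on $\cI$ is easily met.

\begin{example}\label{ex:ellipse}
In \eqref{eq:class} take $\gamma(p)=|p|+\lambda(p_1^2+2p_2^2)^{1/2}$, where $p_1,p_2$ are the coordinates of $p$. Then $\eta=O(\lambda)$ and $\sigma=1+\lambda\sigma_1$, with
\[
\sigma_1=2\big(\tfrac32-\tfrac12\cos2\theta\big)^{-3/2}=\sum_{n\ge0}a_n\cos2n\theta .
\]
All $a_n$ are positive by the binomial series. Let $\Gamma_0$ be a noncircular ellipse whose minor axis has the direction $e^{i\pi/6}$. Its squared curvature is a multiple of $(1+r\cos2(\theta-\frac\pi6))^3$ with $0<r<1$. So $\kappa^2=\sum_{n=0}^3b_n\cos2n(\theta-\frac\pi6)$ with $b_n>0$, and
\[
\cI(\Gamma_0)=-\tfrac23\lambda\int_0^{2\pi}(\sigma_1'''+4\sigma_1')\,\kappa^2\,d\theta+O(\lambda^2)=-32\pi\lambda\,a_2b_2\sin\tfrac{2\pi}3+O(\lambda^2).
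\]
For every sufficiently small $\lambda>0$, the unconditionally stable scheme of \cite{BGN08} with $\tau=h^6$ therefore does not converge to the solution of \eqref{eq:flow}.
\end{example}

\begin{remark}
The tangential forces vanish if $z=0$. Around a closed polygon, however, $\avg z=h^2\avg{k^3\omega}$, and for an adapted mesh $\avg{k^3\omega}\to-\Lambda^2\cI/120$. If $\cI\ne0$, the mesh cannot come to rest. We shall see that it slides by a distance of order $h^4$ in each step, \emph{however small $\tau$ is}. By \eqref{eq:slide}, each step then changes the shape by an amount of order $h^6$.

The same identity shows that the anisotropic scheme \eqref{eq:semi} can fail to have solutions near a given curve. Suppose $p$ and $Dp$ converge uniformly to the first two derivatives of a regular parametrization of a strictly convex curve $\Gamma$, and the second equation of \eqref{eq:semi} holds along the sequence. Then $z=0$, the parametrization is adapted, and $\cI(\Gamma)=0$. Note that $f'''+4f'\equiv0$ exactly if the Wulff shape, whose radius of curvature is $\sigma$, is an ellipse.
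\end{remark}

\begin{remark}
The failure of convergence in Theorem~\ref{thm:full} needs anisotropy. For $\eta=0$ the theorem gives $\err\le Ch^2$ for all $\tau\le h^5$, but only for convex curves. We do not decide whether the fully discrete isotropic scheme converges for nonconvex curves and arbitrarily small steps. Theorem~\ref{thm:semi} shows that an argument for this has to control the sliding of the mesh.
\end{remark}

\section{A priori bounds}\label{sec:apriori}

Let $K\ge1$ be a number, to be fixed in Section~\ref{sec:continuation}. In this section $c$ and $C$ are positive constants that depend only on $K$. We assume $\eta\le\delta$ and $h\le\delta^2$, where $\delta$ is small depending on $K$. The symbol $O(\cdot)$ refers to the maximum norm.

\subsection{Estimates for grid functions}
We use the discrete Sobolev, inverse, Poincar\'e and interpolation inequalities
\[
\|u\|_\infty\le C\|u\|_1,\quad h\|u\|_{n+1}\le C\|u\|_n,\quad\|u-\avg u\|_0\le C\|Du\|_0,\quad\|u\|_n^{n+1}\le C\|u\|_0\|u\|_{n+1}^{n}.
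\]
For $n\ge2$, the discrete Leibniz rule gives
\begin{equation}\label{eq:product}
\|au\|_n\le C\|a\|_n\|u\|_n,\qquad\|D^n(au)-aD^nu\|_0\le C\|a\|_n\|u\|_{n-1}.
\end{equation}
We call $p$ \emph{regular} if $\|p\|_5\le2K$ and $|p|\ge1/(2K)$. We abbreviate $\cD=\|p\|_6$, so that $c\le\cD\le C/h$.

A \emph{local expression of order $n$} is a smooth function of $h$ and of finitely many shifts of $p,Dp,\dots,D^np$. Only finitely many such functions occur below, with bounds that are uniform in $A$. For instance, $k$, $\mu$ and
\[
v_0:=|\pb|^{-4}\,(M|p|)\;i\pb\cdot D\xi(p)
\]
have order $1$. By the mean value formula, the difference quotient of an expression of order $n$ is a sum of expressions of order $n$ times shifts of $Dp,\dots,D^{n+1}p$. By induction and \eqref{eq:product}, an expression $\Phi$ of order $n\le2$ therefore satisfies, for regular $p$ and $\tilde p$,
\begin{equation}\label{eq:moser}
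\|\Phi(p)\|_{5-n}\le C,\qquad\|\Phi(p)\|_{6-n}\le C\cD,\qquad\|\Phi(p)-\Phi(\tilde p)\|_{5-n}\le C\|p-\tilde p\|_5 .
\end{equation}

The next estimate is uniform in the speed of sliding.

\begin{lemma}\label{lem:parabolic}
Let $p$ be regular, $w_*\in\R$, and let $w$ be a real grid function. Then
\[
\big(p,D^-((w_*+w+iv_0)\pb)\big)_5\le-c\cD^2+C\big(1+\|w\|_5^2+\|DG(p)\|_5^2\big).
\]
\end{lemma}

\begin{proof}
Since $D^-\pb=D^0p$ and $D^0$ is skew-adjoint, $w_*$ does not contribute. So the left-hand side equals $-(Dp,(w+iv_0)\pb)_5$. The term with $w$ is at most $C\cD\|w\|_5$. By the mean value formula and \eqref{eq:xi}, we have $iv_0\pb=\Pi_1Dp$ and $DG(p)=\Pi_2\cdot Dp$, with expressions of order $0$ that satisfy
\[
\Pi_1=\sigma|p|^{-2}\,\nu\otimes\nu+O(h),\qquad\Pi_2=\nabla G(p)+O(h),\qquad\nu=ip/|p| .
\]
From \eqref{eq:product} and $h\cD\le C$ we obtain
\[
(Dp,iv_0\pb)_5\ge c\|\nu\cdot D^6p\|_0^2-C\cD,\qquad\|\nabla G(p)\cdot D^6p\|_0\le\|DG(p)\|_5+C .
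\]
As $\nabla G(p)\cdot p=1$ and $\nu\cdot p=0$, these two components control $D^6p$. Young's inequality finishes the proof.
\end{proof}

\subsection{Equilateral polygons}

\begin{proposition}\label{prop:semi}
Let $\gamma(p)=|p|$. The equilateral polygons with $\pb_j\ne0$ for all $j$ form a manifold. On it, \eqref{eq:semi} with prescribed sliding speed $w_*$ is an ordinary differential equation $\dot X=(w_*+w+iv_0)\pb$, whose right-hand side is smooth in $(X,w_*)$. If $p$ is regular and $h^2|w_*|\le\delta$, then
\begin{equation}\label{eq:energy-semi}
\frac d{dt}\|p\|_5^2+c\big(\cD^2+\|w\|_5^2\big)\le C .
\end{equation}
\end{proposition}

\begin{proof}
If $|p|\equiv L$, then $Dp\perp\pb$, and the second equation of \eqref{eq:semi} merely defines $\varkappa$. The first says that $\dot X=(W+iv_0)\pb$ for some real grid function $W$. Using $p_j=\pb_j-\frac h2(Dp)_j=\pb_{j-1}+\frac h2(Dp)_{j-1}$, we find
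\[
p\cdot\dot p=D^-(W|\pb|^2)-E,\qquad E=M^-(v_0\,i\pb\cdot Dp).
\]
The map $W\mapsto D^-(W|\pb|^2)$ is onto the functions of mean zero. So the constraint that $|p|^2$ be constant is nondegenerate and defines a manifold. The velocity is tangent to it, and has sliding speed $w_*$, exactly if $W|\pb|^2=w_*L^2+\Psi$. Here $D^-\Psi=E-\avg E$ and $\avg\Psi=0$. As $L^2=|\pb|^2+\frac{h^2}4|Dp|^2$, this means
\[
w:=W-w_*=|\pb|^{-2}\big(\tfrac14h^2w_*|Dp|^2+\Psi\big).
\]
By \eqref{eq:moser}, $\|\Psi\|_5\le C\|E\|_4\le C$ and $\|w\|_5\le C(1+\delta\cD)$. Since $DG(p)=0$, Lemma~\ref{lem:parabolic} gives \eqref{eq:energy-semi} for small $\delta$.
\end{proof}

\subsection{Relaxation of the mesh}
We turn to \eqref{eq:scheme}, assume \eqref{eq:range}, and set $\eps=\tau/h^2\le h^3$. We call $p$ \emph{admissible} if it is regular, $k\ge1/(2K)$ and $\|DG(p)\|_3\le h$. In this case $\mu\ge c$. With $\cL:=-D(A(p)D^-\,\cdot\,)$, we define for real grid functions $u$
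\[
\cP u=\mu^{-1}\,\pb\cdot\cL(u\pb),\qquad\cC u=\mu^{-1}\,\pb\cdot\cL(iu\pb),\qquad\alpha=\cP1 .
\]

\begin{lemma}\label{lem:coercive}
There is $\Theta\ge1$, depending only on $K$, with the following property. Let
\[
(u,\tilde u)_*:=(D^3u,D^3\tilde u)_0+\Theta\,(u,\tilde u)_0 .
\]
For admissible $p$ we have $\alpha=4+O(\delta)$ and
\begin{gather}
(\cP u,DD^-u)_*\le-c\|u\|_5^2+C\avg{\cP u}^2,\label{eq:coercive}\\
c\|u\|_5\le\|\cP u\|_3\le C\|u\|_5,\qquad\|\cC u\|_3\le C\delta\|u\|_5+C\|u\|_4 .\label{eq:elliptic}
\end{gather}
\end{lemma}

\begin{proof}
For $e=\pb$ and $e=i\pb$,
\[
\pb\cdot\cL(ue)=-a^-DD^-u-\frac{a^+-a^-}h\,Du+(\pb\cdot\cL e)\,u,
\]
where $a^+_j=\pb_j\cdot A(p_{j+1})e_{j+1}$ and $a^-_j=\pb_j\cdot A(p_j)e_{j-1}$. The three coefficients are local expressions of order at most $2$. For $e=i\pb$ we have $a^-=\xi(p)\cdot ip+O(h)=O(\delta)$. Together with \eqref{eq:product}, this proves the upper bounds in \eqref{eq:elliptic}.

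Now let $e=\pb$. Then $a^+=Sa^-$ by the symmetry of $A$, so
\[
\cP u=-\frac{a^-}{\mu}DD^-u-\frac{Da^-}{\mu}Du+\alpha u .
\]
For a smooth function $q(x)$ we have $-q\cdot(A(q)q')'=-\gamma(q)''+q'\cdot A(q)q'$. Since $D^3p$ is bounded, it follows that
\[
a^-=\gamma(p)+O(h),\qquad Da^-=D\gamma(p)+O(h),\qquad\mu\alpha=-D^2\gamma(p)+Dp\cdot A(p)Dp+O(h).
\]
Now $\gamma(p)=g\sigma^{1/3}e^{G(p)}$ and $\|DG(p)\|_3\le h$. Therefore $D\gamma(p)$, $D^2\gamma(p)$ and $D|p|$ are $O(\delta)$, and $\mu\alpha=|p|k^2+O(\delta)$. By Lemma~\ref{lem:force}, $\mu=\frac14|p|k^2+O(\delta)$. Hence $\alpha=4+O(\delta)$, $Da^-/\mu=O(\delta)$ and $a^-/\mu\ge c$.

Taking the mean of $\cP u$ and using Poincar\'e's inequality, we get $\|u\|_2\le C(\|D^2u\|_0+|\avg{\cP u}|)$ for small $\delta$. Consequently,
\[
(\cP u,DD^-u)_0\le-c\|D^2u\|_0^2-4\|Du\|_0^2+C\delta\|u\|_2^2\le-c\|u\|_2^2+C\avg{\cP u}^2 .
\]
By \eqref{eq:product} and interpolation,
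\[
(D^3\cP u,D^3DD^-u)_0\le-c\|D^5u\|_0^2+C\|u\|_4\|u\|_5\le-c\|u\|_5^2+C\|u\|_0^2 .
\]
For large $\Theta$ these two estimates give \eqref{eq:coercive}, which implies the lower bound in \eqref{eq:elliptic}.
\end{proof}

We split the defect $z$ of Lemma~\ref{lem:force} into a part that drives uniform sliding and a part $Z$ of mean zero. For admissible $p$, let
\begin{equation}\label{eq:wstar}
w_*:=\frac{h^2\avg{k^3\omega}}{\eps\avg\alpha},\qquad Z:=z-\eps w_*\alpha=DG(p)+h^2R,\qquad R:=k^3\omega-\frac{\avg{k^3\omega}}{\avg\alpha}\,\alpha .
\end{equation}
Then $\avg Z=0$, and $R$ obeys \eqref{eq:moser} with $n=2$. Since $\omega$ and its derivatives are $O(\eta)$,
\begin{equation}\label{eq:wbound}
\|R\|_3\le C\eta,\qquad\eps|w_*|\le C\delta h^2,\qquad h^2|w_*|\le C\eta\,h^6/\tau\le C\delta,\qquad\eps w_*^2\le C .
\end{equation}

\begin{proposition}\label{prop:step}
There is $\Theta_1\ge1$, depending only on $K$, with the following property. Let
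\[
\cE(p):=\|p\|_5^2+\Theta_1\eps^{-1}\|Z\|_*^2 .
\]
Suppose that $p$ is admissible and that
\begin{equation}\label{eq:hyp}
|p|\ge1/K,\qquad k\ge1/K,\qquad\cE(p)\le K^2 .
\end{equation}
Then the step \eqref{eq:scheme} from $X$ has a unique solution $X^+=X+\tau(w_*+w+iv)\pb$, with real grid functions $w$ and $v$, and $p^+$ is admissible. With $\cW=\|w\|_5$,
\begin{gather}
\|X^+-X\|_5\le Ch^3,\qquad\|v\|_4\le C,\qquad\|v-v_0\|_5\le Ch^2(1+\cW),\label{eq:step1}\\
\|Z\|_3\le C\eps(\cW+\cD),\label{eq:step2}\\
\cE(p^+)-\cE(p)+c\tau(\cD^2+\cW^2)\le C\tau .\label{eq:energy-full}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Solvability.} A solution $(u,\varkappa)$ of the homogeneous linear system satisfies $\tau\avg{\varkappa^2M|p|}+(A(p)D^-u,D^-u)_0=0$. So $\varkappa=0$, and $u$ is a constant vector parallel to every $\pb_j$. Hence $u=0$, and the step is uniquely solvable.

\emph{Step 2: Size of the increment.} We multiply the second equation of \eqref{eq:scheme} by $\pb$ and by $i\pb$. By Lemma~\ref{lem:force}, \eqref{eq:wstar} and the first equation,
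\begin{equation}\label{eq:system}
Z=\eps\,(\cP w+\cC v),\qquad v=v_0-\tau\,|\pb|^{-4}(M|p|)\;i\pb\cdot\cL\big((w_*+w+iv)\pb\big).
\end{equation}
The inverse inequality gives $\|\cL u\|_5\le Ch^{-2}\|u\|_5$. Thus $\|v-v_0\|_5\le C\eps(|w_*|+\cW+\|v\|_5)$. Since $\|v_0\|_5\le C\cD\le C/h$, we conclude that
\[
\|v-v_0\|_5\le C(h^2+\eps\cW).
\]
By \eqref{eq:hyp}, $\|Z\|_3\le C\eps^{1/2}$. So \eqref{eq:elliptic} and \eqref{eq:system} yield $\cW\le C(\eps^{-1/2}+\cD+\eps\cW)$. Altogether,
\begin{equation}\label{eq:crude}
|w_*|+\cW+\cD\le C\eps^{-1/2},\qquad\|v-v_0\|_5\le Ch,\qquad\|v\|_4\le C,\qquad\|v\|_5\le C\cD .
\end{equation}
This proves \eqref{eq:step1}, and \eqref{eq:step2} follows from \eqref{eq:system}. We also have $\|DG(p)\|_3\le\|Z\|_3+Ch^2\le Ch^{3/2}$ and $\|p^+-p\|_5\le Ch^2$. Hence $p^+$ is admissible. Finally, the quotient $\dot p:=(p^+-p)/\tau=D^-((w_*+w+iv)\pb)$ satisfies
\begin{equation}\label{eq:pdot}
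\tau\|\dot p\|_4^2\le Ch^2,\qquad\tau\|\dot p\|_5^2\le C,\qquad h^2\|\dot p\|_5\le C\delta(\cW+\cD).
\end{equation}

\emph{Step 3: The shape.} By \eqref{eq:step2},
\[
\|DG(p)\|_5\le Ch^{-2}\|DG(p)\|_3\le Ch(\cW+\cD)+C .
\]
Replacing $v$ by $v_0$ changes $(p,\dot p)_5$ by at most $C\cD\|v-v_0\|_5\le C$. Lemma~\ref{lem:parabolic} and \eqref{eq:pdot} therefore give
\begin{equation}\label{eq:shape}
\tau^{-1}\big(\|p^+\|_5^2-\|p\|_5^2\big)=2(p,\dot p)_5+\tau\|\dot p\|_5^2\le-c\cD^2+C(1+\cW^2).
\end{equation}

\emph{Step 4: The equation for $Z$.} We claim that
\begin{equation}\label{eq:Z}
Z^+-Z=\tau\,(DD^-w+F),\qquad\|F\|_3\le C\delta(\cW+\cD)+C .
\end{equation}
By \eqref{eq:moser} and \eqref{eq:pdot}, the term $h^2(R^+-R)/\tau$ obeys the bound for $F$. Moreover,
\[
\|G(p^+)-G(p)-\tau\nabla G(p)\cdot\dot p\|_4\le C\tau^2\|\dot p\|_4^2\le C\tau .
\]
So it suffices to bound $\|\nabla G(p)\cdot\dot p-D^-w\|_4$ in the same way.

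Taylor's formula gives $\nabla G(p)\cdot D^0p=D^0G(p)+h^2\Phi$, with an expression $\Phi$ of order $2$. We use the rule $D^-(u\tilde u)=D^-u\,M^-\tilde u+M^-u\,D^-\tilde u$, together with $M^-\pb=p+\frac{h^2}4DD^-p$ and $\nabla G(p)\cdot p=1$. This gives
\begin{align*}
\nabla G(p)\cdot\dot p-D^-w={}&\tfrac{h^2}4\big(\nabla G(p)\cdot DD^-p\big)D^-w+(w_*+M^-w)\big(D^0G(p)+h^2\Phi\big)\\
&+\big(\nabla G(p)\cdot iM^-\pb\big)D^-v+\big(\nabla G(p)\cdot iD^0p\big)M^-v .
\end{align*}
We estimate the terms in $\|\cdot\|_4$. The first is at most $Ch^2\cD\cW\le Ch\cW$. For the second, \eqref{eq:wstar} and \eqref{eq:moser} show that
\[
\|D^0G(p)+h^2\Phi\|_4\le Ch^{-1}\|Z\|_3+Ch^2\cD .
\]
This is at most $Ch^{1/2}$, so the part with $M^-w$ is at most $C\delta\cW$. By \eqref{eq:step2} and \eqref{eq:wbound}, the part with $w_*$ is at most
\[
Ch^{-1}\eps|w_*|(\cW+\cD)+Ch^2|w_*|\cD\le C\delta(\cW+\cD).
\]
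In the third term the coefficient is $O(\delta)$, because $\nabla G(p)\cdot ip=-\sigma'/(3\sigma)$. By \eqref{eq:product}, the last two terms are thus at most $C\delta\|v\|_5+C\|v\|_4\le C\delta\cD+C$. This proves \eqref{eq:Z}.

\emph{Step 5: The mesh.} By \eqref{eq:system} and \eqref{eq:Z},
\[
\frac{\|Z^+\|_*^2-\|Z\|_*^2}{\tau\eps}=2(\cP w+\cC v,DD^-w+F)_*+h^2\|DD^-w+F\|_*^2 .
\]
We have $\|\cC v\|_3\le C\delta\cD+C$. Since $\avg Z=0$, also $|\avg{\cP w}|=|\avg{\cC v}|\le C$. By \eqref{eq:coercive} and Young's inequality, the right-hand side is at most
\[
-c\cW^2+C\delta\cD^2+C
\]
for small $\delta$. The constants so far do not depend on $\Theta_1$. We multiply by $\Theta_1$ and add \eqref{eq:shape}. Choosing first $\Theta_1$ large and then $\delta$ small, we arrive at \eqref{eq:energy-full}.
\end{proof}

\section{Approximation of a smooth curve by a polygon with equal chords}\label{sec:polygon}

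Inscribed polygons with equal Euclidean chords are constructed in \cite[Section~4]{DHJ}. We need the same for the gauge length, with control of higher differences. From now on, constants may also depend on $\Gamma_0$ and $T$.

\begin{lemma}\label{lem:polygon}
Let $Y$ be an adapted parametrization of $\Gamma_0$. For small $h$ there is a grid function $\psi$ with $\|\psi\|_7\le Ch^2$ such that the polygon $X^0_j=Y(jh+\psi_j)$ satisfies $DG(p^0)=0$.
\end{lemma}

\begin{proof}
For small $l>0$, the gauge length of $Y(x+l)-Y(x)$ is $\Lambda\,l\,H(x,l)$, where
\[
H(x,l)=\Lambda^{-1}\exp G\Big(\int_0^1Y'(x+rl)\,dr\Big).
\]
We have $H(x,0)=1$ and $\partial_lH(x,0)=\frac12\partial_xG(Y')=0$. By the implicit function theorem, the equation $lH(x,l)=r$ has a solution $l=r+r^3E(x,r)$, with $E$ smooth and periodic in $x$. Set $x_0=0$ and $x_{j+1}=x_j+r+r^3E(x_j,r)$. All chords then have gauge length $\Lambda r$.

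The point $x_N=N(r+O(r^3))$ depends continuously on $r$. So $x_N=1$ for some $r=h+O(h^3)$. Then $\psi_j=x_j-jh$ is periodic, $\psi_0=0$, and
\[
(D\psi)_j=\frac{r-h}h+\frac{r^3}h\,E(jh+\psi_j,r).
\]
Thus $\|\psi\|_1\le Ch^2$. A bound for $\|\psi\|_n$ gives one for $\|E(jh+\psi_j,r)\|_n$, and hence $\|\psi\|_{n+1}\le Ch^2$. The claim follows by induction.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

We first record the stability of the continuous flow and compute the normal velocity of the splines. Then we show that the hypotheses of Section~\ref{sec:apriori} persist up to time $T$, and conclude.

\subsection{Stability of the flow}
Fix a smooth parametrization $\Gamma(t,x)$ of the exact solution. A curve is the \emph{graph} of $d$ over $\Gamma(t)$ if it is a reparametrization of $\Gamma+d\nu$. For small $d$, its Hausdorff distance from $\Gamma(t)$ is $\|d\|_\infty$.

\begin{lemma}\label{lem:stable}
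Let $y(t)$, $0\le t\le t_*\le T$, be curves that depend on $t$ in a piecewise $C^1$ manner, with $\|y'\|_{C^4}\le C$, $|y'|\ge c$ and normal velocity $\kappa_\gamma+r$. Let $y(0)$ be the graph of a function $d(0)$ that is small in $C^1$, and suppose that
\[
\varrho:=\|d(0)\|_\infty+\int_0^{t_*}\|r\|_\infty\,dt
\]
is sufficiently small. Then each $y(t)$ is the graph of a function $d(t)$, with $\|d(t)\|_{C^5}\le C$ and
\[
d_*:=\sup_t\|d(t)\|_\infty\le C\varrho .
\]
Moreover, for every smooth function $\zeta(t,x)$, and with $r$ regarded as a function on $\Gamma(t)$,
\begin{equation}\label{eq:test}
\Big|\int_0^{t_*}\!\!\int_\T r\zeta\,dx\,dt\Big|\le C_\zeta\big(d_*+\varrho\,d_*^{4/5}\big).
\end{equation}
\end{lemma}

\begin{proof}
As long as $y(t)$ is a graph with $\|d\|_{C^1}$ small, $d$ is bounded in $C^5$ and solves
\begin{equation}\label{eq:graph}
d_t=\mathcal F(t,x,d,d_x,d_{xx})+r/(\nu\cdot\nu_d).
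\end{equation}
Here $\nu_d$ is the normal of the graph. The function $\mathcal F$ is smooth, increasing in $d_{xx}$, and vanishes for $d=d_x=d_{xx}=0$. Evaluation at the extrema of $d$ gives $\frac d{dt}\|d\|_\infty\le C(\|d\|_\infty+\|r\|_\infty)$ almost everywhere. Hence $\|d\|_\infty\le C\varrho$. By interpolation,
\begin{equation}\label{eq:interp}
\|d\|_{C^n}\le C\|d\|_\infty^{1-n/5},
\end{equation}
so the graph property persists up to $t_*$.

Now test \eqref{eq:graph} with $\zeta$. After integration by parts, $d_t$ and the linear part of $\mathcal F$ contribute $O(d_*)$. The rest of $\mathcal F$ is $O(\|d\|_{C^2}^2)=O(d_*^{6/5})$, and $\nu\cdot\nu_d=1+O(d_*^{4/5})$. This gives \eqref{eq:test}.
\end{proof}

\subsection{Normal velocity of the splines}
We undo the sliding by a shift of the parameter. For \eqref{eq:semi} and \eqref{eq:scheme}, respectively, we set
\[
y(t,x)=y^{X(t)}\Big(x-\int_0^tw_*\Big),\qquad y(m\tau,x)=y^{X^m}\Big(x-\tau\sum_{l<m}w_*^l\Big).
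\]
In the second case we interpolate linearly in time, and $w_*$, $w$, $v$ are constant on each step. In the first case we write $v=v_0$ and $\cW=\|w\|_5$.

\begin{lemma}\label{lem:velocity}
On every time interval on which the hypotheses of Proposition~\ref{prop:semi} hold, and on every step to which Proposition~\ref{prop:step} applies, we have
\[
\|y'\|_{C^4}\le C,\qquad|y'|\ge c,\qquad\|\partial_xG(y')\|_{C^1}\le Ch .
\]
The normal velocity of $y$ is $\kappa_\gamma+r$, where
\begin{equation}\label{eq:residual}
r=\tfrac16h^2w_*\big(\Lambda^3\partial_s\kappa_\gamma+O(h)\big)+O\big(h^2(1+\cW)\big),
\end{equation}
with $\Lambda$ and $\kappa_\gamma$ evaluated on $y(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:step1} and \eqref{eq:wbound}, one time step changes $y$ by $O(h^2)$ in $C^3$. The three bounds now follow from \eqref{eq:spline}, \eqref{eq:slide} and $\|DG(p)\|_3\le h$.

Let $q=y^{(w+iv)\pb}$, so that $\|q\|_{C^2}\le C(1+\cW)$. We suppress the shift accumulated so far. In the semidiscrete case, \eqref{eq:slide} gives
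\[
\partial_ty=w_*(y^{\pb}-y')+q=\tfrac16h^2w_*\,y'''+q+O(h^4|w_*|).
\]
In the fully discrete case the new spline is $y+\tau w_*y^{\pb}+\tau q$, evaluated at $x-\tau w_*$. Taylor expansion gives the same formula, with the additional error $O(\tau w_*^2+\tau|w_*|(1+\cW))$. By \eqref{eq:wbound}, all these errors are $O(h^2(1+\cW))$. So is the error made by evaluating $y$ and its normal at the beginning of the step.

Since $p=\pb-\frac h2Dp$ and $Sp=\pb+\frac h2Dp$, the quantity $v_0|\pb|$ is a smooth function of $(\pb,Dp,h)$ that is even in $h$. For $h=0$ it is, by \eqref{eq:xi}, the value of $\kappa_\gamma$ for a curve with first derivative $\pb$ and second derivative $Dp$. By \eqref{eq:spline}, \eqref{eq:slide} and \eqref{eq:step1}, it follows that
\[
q\cdot\nu-\kappa_\gamma=O(h^2(1+\cW))
\]
at the grid points. The left-hand side has $C^2$ norm at most $C(1+\cW)$, so the estimate holds everywhere. Finally,
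\[
\nu\cdot y'''=\partial_s(|y'|^3\kappa)=\partial_s\big(e^{3G(y')}\kappa_\gamma\big)=\Lambda^3\partial_s\kappa_\gamma+O(h).\qedhere
\]
\end{proof}

\subsection{Continuation up to time $T$}\label{sec:continuation}
Choose $K_0\ge1$ such that, for all small $\eta$ and all $t\le T$, the adapted parametrizations $Y$ of $\Gamma(t)$ satisfy
\[
\sum_{n=1}^7\|\partial_x^nY\|_\infty^2\le K_0^2,\qquad|Y'|\ge2/K_0 .
\]
In the setting of Theorem~\ref{thm:full} we also require $|Y'|\kappa\ge2/K_0$. We fix $K=K_0+3$. Below, $o(1)$ denotes quantities that tend to zero with $\delta$.

Lemma~\ref{lem:polygon} gives $\|p^0\|_5\le K_0+Ch^2$. It also shows that $y(0)$ is a graph with $\|d(0)\|_{C^1}\le Ch^2$, and that $p^0$ satisfies the lower bounds in \eqref{eq:better} below. Since the chords are exactly equal, in the fully discrete case we have $Z^0=h^2R$, and
\[
\eps^{-1}\|Z^0\|_*^2\le C\eta^2h^6/\tau\le C\delta^2 .
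\]
So \eqref{eq:hyp} holds initially.

Suppose now that Lemma~\ref{lem:velocity} applies on $[0,t_*]$. By \eqref{eq:energy-semi} or \eqref{eq:energy-full}, $\int_0^{t_*}\cW^2\,dt\le C$. Thus \eqref{eq:residual} and Lemma~\ref{lem:stable} give
\begin{equation}\label{eq:error}
d_*\le C\varrho\le Ch^2\Big(1+\int_0^{t_*}|w_*|\,dt\Big)\le C\delta .
\end{equation}
By \eqref{eq:interp}, $\|d\|_{C^1}=o(1)$. As $\partial_xG(y')=O(h)$, the spline $y^X$ is therefore $o(1)$-close in $C^1$ to an adapted parametrization $Y$ of $\Gamma(t)$. By interpolation it is also $o(1)$-close in $C^2$. Let $\hat p_j=Y'(jh)$. Then $\|\hat p\|_6\le K_0$, and $p-\hat p$ and $D(p-\hat p)$ are $o(1)$. Applying the interpolation inequality to $p-\hat p$, we obtain for all polygons up to time $t_*$
\begin{equation}\label{eq:better}
|p|\ge\frac3{2K},\qquad k\ge\frac3{2K}\ \text{ (convex case)},\qquad\|p\|_5\le K_0+o(1)\,(\cD+K_0)^{5/6}.
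\end{equation}

\emph{The semidiscrete case.} Let $[0,t_*]$ be a time interval on which the solution from Proposition~\ref{prop:semi} satisfies $\|p\|_5\le K$ and $|p|\ge1/K$. Whenever $\|p\|_5\ge K_0+1$, the last estimate in \eqref{eq:better} makes $\cD$ as large as we please if $\delta$ is small. Then $\|p\|_5$ decreases, by \eqref{eq:energy-semi}. So $\|p\|_5\le K_0+1$ and $|p|\ge3/(2K)$ on $[0,t_*]$, and the solution continues to $[0,T]$ with these bounds.

\emph{The fully discrete case.} Let $p^0,\dots,p^m$ be admissible and satisfy \eqref{eq:hyp}, with $t_*=(m+1)\tau\le T$. By Proposition~\ref{prop:step} and \eqref{eq:better}, $p^{m+1}$ is admissible and satisfies the first two conditions in \eqref{eq:hyp}.

If $\cE(p^m)\le(K_0+2)^2$, then $\cE(p^{m+1})\le K^2$ by \eqref{eq:energy-full}. Otherwise, $\|p^m\|_5\ge K_0+1$ or $\Theta_1\|Z^m\|_*^2\ge\eps$. In the first case $\cD$ is large by \eqref{eq:better}. In the second, $\cW+\cD\ge c\eps^{-1/2}$ by \eqref{eq:step2}. Either way, \eqref{eq:energy-full} gives $\cE(p^{m+1})\le\cE(p^m)$ for small $\delta$. By induction, \eqref{eq:hyp} holds for all $m\tau\le T$.

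\subsection{Conclusion}
We may now take $t_*=T$ for \eqref{eq:semi}, and $t_*=\tau\lfloor T/\tau\rfloor$ for \eqref{eq:scheme}. In the latter case we extend $d$ constantly in time to $[0,T]$. We have $|\err-d_*|\le Ch^2$. So \eqref{eq:error} and \eqref{eq:wbound} prove part (i) of both theorems.

The functions $d(t)$ are bounded in $C^5$. By \eqref{eq:graph} and \eqref{eq:residual}, $d_t$ is bounded in $L^2(0,T;C^0)$. By the Arzel\`a--Ascoli theorem and interpolation, every sequence with $h\to0$ has a subsequence along which $d$ converges in $C([0,T];C^4)$.

\begin{proof}[Proof of Theorem~\ref{thm:semi}\,(ii)]
Here $\Lambda=L$ and $\kappa_\gamma=\kappa$. In \eqref{eq:residual} the factor $h^2w_*$ converges weakly$^*$, the factor multiplying it converges uniformly, and the last term tends to zero in $L^2(0,T;C^0)$. So we can pass to the limit in \eqref{eq:graph}, and obtain \eqref{eq:mkdv}. If $b=0$, the argument of Lemma~\ref{lem:stable} shows that every limit $d$ vanishes, and hence $\err\to0$. Conversely, if $\err\to0$, then $\Gamma$ itself solves \eqref{eq:mkdv}. So $b(t)\,\partial_s\kappa\equiv0$ for almost every $t$, and $b=0$ if no $\Gamma(t)$ is a circle.
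\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}\,(ii) and (iii)]
Write $\beta_h=h^6/\tau$, so that $\beta_h\ge h$. By Lemma~\ref{lem:velocity}, $y(t)$ differs from an adapted parametrization of the same curve by $O(h)$ in $C^3$. At the grid points we have, up to errors $O(h)$,
\[
k=|y'|\kappa,\qquad\mu=\tfrac14\sigma|y'|^3\kappa^2,\qquad\mu\alpha=-y'\cdot(A(y')y'')',\qquad|y'|=\Lambda\sigma^{1/3}.
\]
With $d\theta=|y'|\kappa\,dx$ and Lemma~\ref{lem:force}, we find
\[
\avg\alpha=4\cQ+O(h),\qquad
\avg{k^3\omega}=\Lambda^2\int_0^{2\pi}\sigma^{2/3}\kappa^2\omega(\theta,0)\,d\theta+O(h)=-\frac{\Lambda^2\cI}{120}+O(h).
\]
Hence \eqref{eq:wstar} gives $\frac16h^2w_*\Lambda^3=\beta_h(\cJ+O(h))$, and \eqref{eq:residual} becomes
\begin{equation}\label{eq:final}
r=\beta_h\big(\cJ\,\partial_s\kappa_\gamma+O(h(1+\cW))\big).
\end{equation}
All quantities here are evaluated on $y(t)$. Passing to the limit in \eqref{eq:graph} proves (iii).

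For (ii), note that $f(f'''+4f')=(ff''-\frac12f'^2+2f^2)'$. So $\cI$ vanishes on curves with constant $\kappa_\gamma$. Let $\zeta$ be the function $\cJ\,\partial_s\kappa_\gamma$ of the exact solution. As $\cI(\Gamma_0)\ne0$, it does not vanish identically at $t=0$. Thus $\int_0^{t_*}\int_\T\zeta^2\,dx\,dt\ge c_0>0$, with $c_0$ independent of $h$ and $\tau$.

By \eqref{eq:interp}, the function $\cJ\,\partial_s\kappa_\gamma$ of $y(t)$ differs from $\zeta$ by at most $C\|d\|_{C^3}\le Cd_*^{2/5}$. Moreover, $\varrho\le C\beta_h$. Inserting \eqref{eq:final} into \eqref{eq:test} therefore gives
\[
\beta_h\big(c_0-Cd_*^{2/5}-Ch\big)\le Cd_* .
\]
For small $h$, either the bracket is at least $c_0/2$, or $d_*$ is bounded below by a positive constant. Since $\beta_h\le\delta/\eta$, in both cases $d_*\ge c\beta_h$, where $c$ now depends on $A$. As $h^2\le h\beta_h$, we conclude that
\[
\err\ge d_*-Ch^2\ge\tfrac c2\,h^6/\tau
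\]
for small $h$.
\end{proof}

\end{document}
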